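\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Classification of genus $7$ optimal curves over $\IF_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A curve over a finite field is \emph{optimal} if no curve of the same genus has more rational points. Rigato proved that over $\IF_2$ the number of optimal curves is one in each genus $g\le5$, two in genus $6$, and at least two in genus $7$. We prove that in genus $7$ there are exactly $28$, and we give equations for them. We also show that there are at least two in each genus from $8$ to $11$.
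\end{abstract}

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, absolutely irreducible curve of genus $g$ over $\IF_q$. A curve attaining this number is called \emph{optimal}. Serre \cite{serre} found that $N_2(g)=g+4$ for $1\le g\le6$ and $N_2(g)=g+3$ for $7\le g\le11$. Rigato \cite{rigato} counted the optimal curves over $\IF_2$ for $g\le6$ and exhibited two in genus $7$. Our main result completes the count in genus $7$.

\begin{theorem}\label{main}
Up to $\IF_2$-isomorphism there are exactly $28$ optimal curves of genus $7$ over $\IF_2$. Two are bielliptic, six are birational to plane sextics, eighteen have a $g^1_4$ but no $g^2_6$, and two have no $g^1_4$.
\end{theorem}

\begin{theorem}\label{higher}
For each $g$ with $8\le g\le11$ there are at least two non-isomorphic optimal curves of genus $g$ over $\IF_2$. Hence, for $g\le 11$, the optimal curve is unique if and only if $g\le5$.
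\end{theorem}

We do not determine the exact number of optimal curves for any $g\ge8$.

Complete censuses over $\IF_2$ have been made in genus $4$, $5$ and $6$ \cite{xarles,dragutinovic,hkl}. We know of none in genus $7$. There Kedlaya \cite{kedlaya} searched by computer for certain curves with $6$ or $7$ points, using the models of Mukai \cite{mukai}, and we follow him in treating these models one at a time. The two bielliptic curves are Rigato's. Some further optimal curves of genus $7$ to $11$ were constructed as Artin--Schreier covers by Serre and by van der Geer \cite{geer}. Our proof of Theorem \ref{higher} uses constructions of their kind.

Section \ref{sec:models} recalls the models. Sections \ref{sec:g26}, \ref{sec:g14} and \ref{sec:spinor} prove Theorem \ref{main}, which is the combination of Propositions \ref{biell}, \ref{sextic}, \ref{tetra} and \ref{penta}. Section \ref{sec:higher} proves Theorem \ref{higher}. No computer search is used. In each model the ten rational points leave few enough cases to be treated by hand, and these are recorded in the tables.

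\section{Models of genus $7$ curves}\label{sec:models}

We write $\IF_4=\{0,1,\zeta,\zeta^2\}$. In tables and subscripts these elements are abbreviated to $0,1,2,3$. We put $\bar a=a^2$ and $[a,b]=\Tr(a\bar b)$, so that $[\,,]$ is the non-zero alternating form on the $\IF_2$-plane $\IF_4$. To specialize coordinates we use elements $\theta,\delta\in\overline{\IF}_2$ with $\theta^2=\theta+1$ and $\delta^3=\delta+1$. Linear series are taken over $\overline{\IF}_2$, and $K$ is the canonical class.

An optimal curve of genus $7$ is neither hyperelliptic nor trigonal. Indeed, the pencil would be unique, hence rational, and would allow at most nine points. So the following applies; see \cite{mukai} and \cite[Theorem 3.2 and its proof]{kedlaya}.

\begin{proposition}\label{models}
Let $X$ be a genus $7$ curve over $\IF_2$ which is neither hyperelliptic nor trigonal. Exactly one of the following holds.
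\begin{enumerate}
\item[$a)$] $X$ is a double cover of a genus $1$ curve over $\IF_2$.
\item[$b)$] $X$ has a birational $g^2_6$, say $D$, and its only $g^2_6$'s are $D$ and $K-D$.
\item[$c)$] $X$ has a unique $g^1_4$, say $A$, and no $g^2_6$. The series $A$ and $K-A$ embed $X$ over $\IF_2$ as the intersection of two divisors of type $(1,2)$ on a $\IP^2$-bundle of type $(1,1)$ in $\IP^1\times\IP^3$.
\item[$d)$] $X$ has no $g^1_4$ and is a transversal linear section, over $\IF_2$, of the spinor tenfold $\Sigma\subset\IP^{15}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{smooth}
Let $Y$ be an integral projective curve over $\IF_2$ of arithmetic genus $7$. If $Y$ has exactly ten rational points and is smooth at all of them, then $Y$ is smooth and optimal.
\end{lemma}

\begin{proof}
A smooth rational point makes $Y$ absolutely irreducible. Its normalization has genus at least $6$, since $N_2(g)\le9$ for $g\le5$. A singular point would therefore be unique, hence rational.
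\end{proof}

We shall use two tests for a generically \'etale cover of degree $4$ of the $t$-line to be irreducible over $\IF_2(t)$.
\begin{enumerate}
\item[$\mathrm I(t_0)$:] The fibre over $t_0$ is a single point of degree $4$ over $\IF_2(t_0)$.
\item[$\mathrm{II}(t_0,t_1)$:] The fibre over $t_0$ consists of points of degree $1$ and $3$ over $\IF_2(t_0)$, or is $3P+P'$ with $P$ smooth; and the fibre over $t_1$ has no point over $\IF_2(t_1)$.
\end{enumerate}
In the second test, $t_0$ excludes two components of degree $2$ and $t_1$ excludes a component of degree $1$.

\section{Optimal curves with a $g^2_6$}\label{sec:g26}

\begin{proposition}\label{biell}
Exactly two optimal genus $7$ curves are bielliptic.
\end{proposition}

\begin{proof}
The quotient must be the optimal elliptic curve $E$, and its five points must split. The conductor is $2D$ with $\deg D=6$. As $E$ has no places of degree $2$ or $3$, the divisor $D$ is one of the places $T_1,\dots,T_{10}$ of \cite[Remark 3.4]{rigato}.

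The translations of $E$ have two orbits on these places, one being $\{T_1,T_3,T_4,T_9,T_{10}\}$. The automorphism $(x,y)\mapsto(x+1,y+x+1)$ sends $T_9$ to $T_5$ or $T_6$. So we may take $D=T_{10}$. By \cite[Proposition 9.1, Remark 9.2]{rigato} there are three such covers, and they form two isomorphism classes.
\end{proof}

\begin{proposition}\label{sextic}
Exactly six optimal genus $7$ curves have a birational $g^2_6$.
\end{proposition}

\begin{proof}
The plane sextic has no triple point, so it has three double points, possibly infinitely near. Blowing them up gives a weak del Pezzo surface $S$ of degree $6$ with $X\in|-2K_S|$. Either $K-D=D$, or the two plane models differ by the quadratic transformation centred at the three points. Thus $X$ determines $S$, and $S$ is defined over $\IF_2$.

Frobenius acts on $\mathrm{Pic}\,S$ through the Weyl group of $A_2\times A_1$, whose non-trivial elements have trace at most $2$. Since $\#S(\IF_2)=5+2\cdot\mathrm{trace}\ge10$, it acts trivially. So $S$ has $13$ rational points, exactly three of which lie off $X$. A $(-1)$-curve meets $X$ twice, so it contains one of these three. A $(-2)$-curve misses $X$, so it contains all three.

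\smallskip
\emph{Case 1: $S$ has no $(-2)$-curve.} Then $S$ is toric, and the three points are alternate vertices of its hexagon of lines. Use torus coordinates with $u_1u_2u_3=1$ and put $e=\sum u_i$, $e'=\sum u_i^{-1}$. Up to inverting the $u_i$, the nine boundary points of $X$ determine the twelve boundary coefficients of its equation. Since $(1,1,1)\in X$, the equation is
\[
e(e+e')+\varphi_1(u_1)+\varphi_2(u_2)+\varphi_3(u_3)=0,
\]
where each $\varphi_i$ is one of $0$, $A=u+1$, $B=u^{-1}+1$, $C=A+B$. The remaining automorphisms of $S$ permute the $\varphi_i$.

If two of the $\varphi_i$ form one of the pairs $00$, $CC$, $AB$, the curve has a component $u_k=1$. Eight triples are left. The curves $AAA$ and $BBB$ are singular at $(1,1,1)$. The curve $0AA$ contains $u_2+u_3=u_1/(u_1+1)$, and $0CA$ contains $u_2=1/(u_1+1)$. The curves
\[
0BB,\qquad CAA,\qquad 0CB,\qquad CBB
\]
are smooth at their ten rational points and have no vertical component over the $u_1$-line. The first three pass $\mathrm I(\theta)$ and the last passes $\mathrm I(\delta)$. Lemma \ref{smooth} gives four optimal curves.

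\smallskip
\emph{Case 2: $S$ has a $(-2)$-curve $N$.} Then $N$ is unique and meets every $(-1)$-curve. So $S$ is the blow-up of the three rational points on a line, which we put at infinity, and $X$ contains all rational points off $N$. This determines the restriction of the equation to $N$ and to the exceptional curves.

Put $U=x^2+x$ and $V=y^2+y$. The equation is then $UV(U+V)+G=0$, where $G$ is a quartic through the seven rational points of the plane. Such a $G$ is uniquely of the form $Ug_1+Vg_2+\epsilon UV$, with $g_1,g_2\in\spn{1,x,y,xy}$ and $\epsilon$ the sum of their $xy$-coefficients. The gradient at an affine rational point is $(g_1,g_2)$. So $X$ is determined by its tangents at the four affine points.

Each of these tangents passes through a second affine rational point. This defines a self-map of $\IF_2^2$ without fixed points. It has no $2$-cycle, since the corresponding line would meet $X$ on $S$ five times instead of four. Under the affine group, which is $S_4$, there are two such maps: a $4$-cycle, and a $3$-cycle with a tail. They give
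\begin{gather*}
UV(U+V)+(x+y)U+(x+y+1)V=0,\\
UV(U+V)+(xy+x+y)U+(xy+y+1)V=0.
\end{gather*}
These have no vertical component over the $x$-line and pass $\mathrm I(\delta)$ and $\mathrm I(\theta)$ respectively. Lemma \ref{smooth} gives two more optimal curves.
\end{proof}

\section{Optimal curves with a unique $g^1_4$}\label{sec:g14}

\begin{proposition}\label{tetra}
Exactly eighteen optimal genus $7$ curves have a $g^1_4$ and no $g^2_6$. They are given by equation \eqref{Q} and the left half of Table \ref{tab:verdict}.
\end{proposition}

The bundle in Proposition \ref{models}$c)$ is the blow-up of $\IP^3$ along a line $L$. Take affine coordinates $t,y,z$ in which the planes through $L$ are $t=\mathrm{const}$. Using $1,\zeta$ only as a basis of an $\IF_2$-plane, we write $w=y+\zeta z$, and we write a pair of equations $(Q',Q'')$ as $Q=Q'+\zeta Q''$.

A rational fibre has four affine rational points $w\in\IF_4$ and three points $p\in\IF_4^*$ on $L$. A pair $q$ of conics in it, with quadratic part $m$, is recorded by the strings $m(1)m(2)m(3)$ and $q(0)q(1)q(2)q(3)$. These seven values are subject only to having sum zero. Explicitly,
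\begin{align*}
q={}&m(1)(y^2+y)+m(2)(z^2+z)+\big(m(1)+m(2)+m(3)\big)yz\\
&+q(0)(1+y+z)+q(1)y+q(2)z.
\end{align*}
The zero scheme of $q$ is finite exactly when no three rational zeros are collinear and the non-zero values are not all equal. Suppose this holds. If there are four rational zeros, then $m$ is a permutation of $123$ or contains exactly two zeros. If there are three, then $m$ is neither constant nor a permutation of $123$.

\begin{proof}[Proof of Proposition \ref{tetra}]
\emph{Normal form.} Let $q_0,q_1,q_\infty$ define the rational fibres of $X$. Their quadratic parts satisfy $m_0+m_1=m_\infty$. No two of the $m_i$ vanish at the same $p$, for otherwise $X\supset\IP^1\times\{p\}$.

We may assume that the fibres over $0,1,\infty$ have $(3,3,4)$ or $(4,2,4)$ rational points. Move an affine zero of $q_\infty$ to the origin and make its differential the identity. Then $q_\infty=m_\infty+w$, and we can arrange that $m_\infty$ is $123$ or $100$. In the case $(4,2,4)$ one of the split fibres misses $L$, so we take $m_\infty=123$. The equation of $X$ is now
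\begin{equation}\label{Q}
Q=(1+t)\,q_0(w)+t\,q_1(w)+t(t+1)(w+\kappa)=0,\qquad\kappa\in\IF_4 .
\end{equation}

The model and its pencil of equations are intrinsic to $X$. Hence isomorphisms are exactly the coordinate changes between normal forms. These include the exchange of the two fibres with equally many points. The others are generated as follows, each with a corresponding change of $\kappa$.
\begin{itemize}
\item For $m_\infty=123$: independent translations of $q_0$ and $q_1$, and $\mathrm{GL}_2(\IF_2)$ acting on $w$ and $Q$ simultaneously.
\item For $m_\infty=100$: simultaneous translations of $q_0$ and $q_1$, and conjugation of either $w$ or $Q$ followed by $w\mapsto w+t$.
\end{itemize}

\emph{Two necessary conditions.} If $q_0(a)=q_1(b)=q_\infty(a+b)=0$, then $Q$ must not vanish on the line $w=(1+t)a+tb$. This says
\begin{equation}\label{line}
\kappa\neq a+m_0(a+b)+q_0(b)+q_1(a).
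\end{equation}
Next, $X$ is smooth at each rational zero $P$ of $q_i$, for $i=0,1$. The image of $dq_i$ at $P$ is spanned by the sums $q_i(P')+q_i(P'')$ over the three lines $\{P,P',P''\}$. Together with $\partial Q/\partial t$ it must span $\IF_4$. Here $\partial Q/\partial t$ is $q_{1-i}(w)+w+\kappa$ at an affine point $w$, and $m_\infty(p)$ at a point $p\in L$.

\smallskip
\emph{Enumeration.} In the case $(3,3,4)$ with $m_\infty=123$ there are $48$ admissible pairs $(m_0,m_1)$, in orbits of sizes $6,12,12,6,6,6$. With $m_\infty=100$ there are $18$, in orbits of sizes $2,4,4,8$. In the case $(4,2,4)$ there are four orbits.

Table \ref{tab:enum} gives these orbits in order. It lists pairs $(q_0,q_1)$ covering all possibilities up to the changes above, omitting those that are singular at a rational point on $L$. The subscripts are the values of $\kappa$ satisfying both conditions. An entry without subscript has no such value.

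\begin{table}[ht]
\centering\small
\begin{tabular}{|cc|l|l|}
\hline
$m_0$&$m_1$&$q_0$&$q_1$\\
\hline
211&332&$2000$&$2000$\\
031&112&$0301,\ 0130$&$2000$\\
200&323&$0211_1,\ 0233_{0,3},\ 0112_2,\ 0332$&$2000$\\
203&320&$0023$&$0023$\\
&&$0023_1,\ 0230_1$&$0302$\\
303&220&$0011$&$0011$\\
&&$0011,\ 0110_{2\sim3}$&$0101$\\
100&023&$0122_{1,3},\ 0133_1,\ 0212_3$&$0203$\\
&&$0313_3,\ 0221_{1,3},\ 0331_1$&$0203$\\
\hline
211&311&$2000,\ 0200,\ 0020,\ 0002$&$3000$\\
223&323&$3000,\ 0300,\ 0030,\ 0003$&$2000$\\
022&122&$0303_3,\ 3030_2$&$1000$\\
012&112&$0102,\ 1020,\ 0201_1,\ 2010_0$&$2000$\\
&&$0210_1,\ 2001_0,\ 1002_3,\ 0120_0$&$2000$\\
\hline
231&312&$0000$&$0011,\ 0022,\ 0033$\\
132&011&$0000$&$0123,\ 0213_{1\sim3}$\\
200&323&$0013$&$0013,\ 0103,\ 0130_1$\\
100&023&$0023$&$0212_{1,3},\ 0221_{1,3}$\\
\hline
\end{tabular}
\caption{Candidates for equation \eqref{Q}.}\label{tab:enum}
\end{table}

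The pairs $(q_0,q_1)$ carrying a subscript are pairwise inequivalent. Values of $\kappa$ joined by $\sim$ are exchanged by a translation preserving $(q_0,q_1)$. In the other entries with two values, the stabilizer of $(q_0,q_1)$ is trivial. This leaves the $29$ inequivalent candidates of Table \ref{tab:verdict}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|cccc|l||cccc|l|}
\hline
$m_0$&$q_0$&$q_1$&$\kappa$&test&$m_0$&$q_0$&$q_1$&$\kappa$&plane\\
\hline
200&0233&2000&$0,3$&$\mathrm I(\theta)$&200&0211&2000&1&$y+z=t+1$\\
200&0112&2000&2&$\mathrm I(\theta)$&203&0023&0302&1&$y+z=t$\\
203&0230&0302&1&$\mathrm I(\delta)$&100&0122&0203&1&$y+z=1$\\
303&0110&0101&2&$\mathrm I(\delta)$&100&0212&0203&3&$y+z=1$\\
100&0122&0203&3&$\mathrm{II}(\theta,\delta)$&100&0313&0203&3&$y+z=0$\\
100&0133&0203&1&$\mathrm I(\theta)$&100&0331&0203&1&$y+z=t+1$\\
100&0221&0203&1&$\mathrm I(\theta)$&022&3030&1000&2&$y+z=t+1$\\
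100&0221&0203&3&$\mathrm{II}(\theta,\delta)$&012&0201&2000&1&$y+z=t+1$\\
022&0303&1000&3&$\mathrm{II}(\theta,\delta)$&012&2010&2000&0&$y+z=t$\\
012&0210&2000&1&$\mathrm{II}(\delta,\theta)$&100&0023&0212&$1,3$&$y=t$\\
012&2001&2000&0&$\mathrm I(\theta)$&&&&&\\
012&1002&2000&3&$\mathrm I(\theta)$&&&&&\\
012&0120&2000&0&$\mathrm I(\theta)$&&&&&\\
132&0000&0213&1&$\mathrm I(\theta)$&&&&&\\
200&0013&0130&1&$\mathrm{II}(1,\theta)$&&&&&\\
100&0023&0221&$1,3$&$\mathrm{II}(1,\theta)$&&&&&\\
\hline
\end{tabular}
\caption{The $18$ irreducible and the $11$ reducible candidates.}\label{tab:verdict}
\end{table}

For the eleven on the right, $Q'$ and $Q''$ have a common factor on the indicated plane. So these candidates are reducible.

\smallskip
\emph{Existence.} Let $Y$ be one of the eighteen on the left. Its rational fibres are finite and $m_0+tm_\infty$ never vanishes identically. So $Y$ is a curve of degree $8$ and arithmetic genus $7$.

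By the indicated test its horizontal part is irreducible. This part contains ten smooth rational points, so it has genus at least $6$. It is not planar, so Castelnuovo's bound gives it degree at least $7$. A vertical part would thus be a single line, necessarily in a rational fibre, which is impossible. By Lemma \ref{smooth}, the curve $Y$ is optimal.

Finally, let $A$ be the pencil given by $t$. By adjunction $K-A$ gives the map to $\IP^3$. This map is an embedding, because $Q$ is linear in $t$ along $L$. If $D$ were a $g^2_6$, the base point free pencil trick would give $h^0(D-A)\ge6-h^0(D+A)\ge1$, and $K-A$ would not be very ample. So $Y$ has no $g^2_6$.
\end{proof}

\section{Optimal curves without a $g^1_4$}\label{sec:spinor}

\begin{proposition}\label{penta}
Exactly two optimal genus $7$ curves have no $g^1_4$.
\end{proposition}

Let $X=\Sigma\cap\IP(W)$ be such a curve, with $W\simeq\IF_2^7$. We identify rational points with non-zero vectors and write $T_P\subset W$ for the tangent line at $P$. Every effective divisor of degree $4$ spans a $\IP^3$. In particular:
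\begin{enumerate}
\item[$(*)$] Any four rational points of $X$ are independent. The line $T_P$ contains no other rational point of $X$ and no sum of two others. Two tangent lines do not meet.
\end{enumerate}

A \emph{pentad} is a set $A$ of five rational points of $X$ with sum zero. Let $\pi_A\colon X\to\IP(W/\spn A)=\IP^2$ be the projection, which is given by the base point free series $K-A$. Two pentads are \emph{adjacent} if they share two points.

\begin{lemma}\label{pentads}
The rational points span $W$, and pentads exist. Let $A$ be one.
\begin{enumerate}
\item[$a)$] Exactly two pentads $B,B'$ are adjacent to $A$. The map $\pi_A$ sends $B\setminus A$ and $B'\setminus A$ onto the rational points of two distinct lines.
\item[$b)$] No three points of $X$ have the same image under $\pi_A$.
\item[$c)$] The number of points of $A$ that $\pi_A$ sends to a given rational line is odd.
\end{enumerate}
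\end{lemma}

\begin{proof}
The relations among the ten points form a binary code of dimension $k\ge3$ and minimum weight at least $5$. The seven non-zero weights of a $3$-dimensional subcode add up to at most $40$, so one of them is $5$.

Deleting the coordinates in $A$ gives a code of length $5$, dimension $k-1$ and minimum weight at least $3$. Hence $k=3$, and this code has weights $3,3,4$. This proves the first assertion and $a)$.

Three points with the same image would give a $g^1_4$, which proves $b)$. For $c)$, let $f$ have polar divisor $A$, and let $\omega$ be the differential vanishing on $A$ that defines the line. Then $f^2\omega$ has simple poles, exactly at the points of $A$ not sent to the line. By the residue theorem their number is even.
\end{proof}

We now recall the equations of $\Sigma$; see \cite[\S1]{mukai}. Let $E=\IF_2^4$. A spinor is a tuple $(\lambda,\mu,\omega,\xi,\eta)$ with $\lambda,\mu\in\IF_2$, $\omega\in\wedge^2E$, $\xi\in E$ and $\eta\in E^*=\wedge^3E$. The equations are
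\[
\mu\xi=\iota_\eta\omega,\qquad\lambda\eta=\omega\wedge\xi,\qquad\spn{\xi,\eta}=0,\qquad\lambda\mu=\mathrm{Pf}\,\omega .
\]
Identify $E$ and $E^*$ with $\IF_4^2$, paired by $[\xi_1,\eta_1]+[\xi_2,\eta_2]$. Then $\omega$ is given by $p,q\in\IF_2$ and a map $M(x)=\alpha x+\beta\bar x$, whose adjoint is $M^*(x)=\bar\alpha x+\beta\bar x$. In the coordinates $(\lambda,\mu,p,q;\alpha,\beta;\xi_1,\xi_2;\eta_1,\eta_2)$ the equations say that the following vanish:
\begin{align*}
\gamma_1&=\mu\xi_1+p\eta_1+M\eta_2,&\gamma_2&=\mu\xi_2+q\eta_2+M^*\eta_1,\\
\gamma_3&=\lambda\eta_1+q\xi_1+M\xi_2,&\gamma_4&=\lambda\eta_2+p\xi_2+M^*\xi_1,\\
\gamma_5&=[\xi_1,\eta_1]+[\xi_2,\eta_2],&\gamma_6&=\lambda\mu+pq+\alpha\bar\alpha+\beta\bar\beta.
\end{align*}
Each of $\gamma_1,\dots,\gamma_4$ stands for two quadrics over $\IF_2$. We write $\gamma(P,w)$ for the polar form of $\gamma=(\gamma_i)$. Thus $T_P$ is the kernel of $\gamma(P,\cdot)$ on $W$. When $\mu(P)=1$, the components $\gamma_1,\gamma_2,\gamma_6$ suffice to define it.

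By Witt's theorem, two points not on a line of $\Sigma$ can be moved to the unit vectors $s$ and $t$ in the coordinates $\lambda$ and $\mu$. Then $T_s$ is given by $\mu=\eta=0$ and $T_t$ by $\lambda=\xi=0$. By $(*)$, every other rational point of $X$ has $\xi\ne0$ and $\eta\ne0$.

The exchange $(\lambda,p,\xi)\leftrightarrow(\mu,q,\eta)$ preserves $\Sigma$ and swaps $s,t$. The stabilizer of $s$ and $t$ contains $\mathrm{GL}(E)$. It also contains the maps
\begin{equation}\label{unip}
\omega\mapsto\omega+e\wedge\xi+\varepsilon\wedge\eta,\qquad\lambda\mapsto\lambda+\spn{\xi,\varepsilon},\qquad\mu\mapsto\mu+\spn{e,\eta},
\end{equation}
where $e\in E$, $\varepsilon\in E^*$ and $\wedge^2E^*$ is identified with $\wedge^2E$.

Call two adjacent pentads \emph{skew} if the hyperplane $H$ they span contains neither of the tangent lines at their common points.

\begin{lemma}\label{normal}
Of the two pentads adjacent to a given one, at least one is skew to it. For a skew pair $A,B$ there are coordinates in which $A=\{s,t,y_1,y_2,y_3\}$ and $B=\{s,t,z_1,z_2,z_3\}$, where for $a,b\in\IF_4^*$
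\begin{align*}
y_a&=(1,1,0,0;\ 0,\bar a;\ a,0;\ 0,a),\\
z_b&=(1+\Tr b,1,0,\Tr b;\ \zeta b,\zeta\Tr b;\ 0,b;\ \zeta b,0).
\end{align*}
Exchanging $A$ and $B$ exchanges the labels $s\leftrightarrow t$, $y_1\leftrightarrow z_1$, $y_2\leftrightarrow z_3$, $y_3\leftrightarrow z_2$.
\end{lemma}

\begin{proof}
Let $\{s,t,y,y',y''\}$ be a pentad. From $\gamma(y+y')=\gamma(s+t+y'')$ we get
\[
\spn{\xi,\eta'}=\spn{\xi',\eta},\qquad \mu\xi'+\mu'\xi+\iota_\eta\omega'+\iota_{\eta'}\omega=\xi''.
\]
Pairing the second equation with $\eta$ gives $\spn{\xi'',\eta}=0$. So $\xi,\xi',\xi''$ are the non-zero vectors of a plane $\ell_A\subset E$, and $\eta,\eta',\eta''$ are those of $\ell_A^\perp$.

For adjacent $A,B$, each of the inclusions $T_s\subset H$ and $T_t\subset H$ is therefore equivalent to $\ell_A\cap\ell_B\ne0$. If they hold, then by Lemma \ref{pentads} each rational point of the line $\pi_A(H)$ is the image of exactly one point of $A$. If this happened for both $B$ and $B'$, a line missing the intersection of the two lines would receive exactly two points of $A$. This contradicts Lemma \ref{pentads}$c)$ and proves the first assertion.

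Now let $E=\ell_A\oplus\ell_B$. Identify both planes with $\IF_4$ so that
\[
(\xi;\eta)(y_a)=(a,0;0,a),\qquad(\xi;\eta)(z_b)=(0,b;\rho b,0),
\]
with $\rho\in\mathrm{GL}_2(\IF_2)$. The form $\omega(y_a)$ is additive in $a$, and $\sum\mu(y_a)=1$. The equations give $q=0$ and $M(a)=\mu a$ at $y_a$. Hence
\[
p=[a,c_1],\qquad M(x)=\overline{ax}+[a,x]c_2+[a,c_3]x
\]
with constants $c_i\in\IF_4$. The maps \eqref{unip} make all $c_i$ zero. Those with $e=(c,0)$ and $\varepsilon=(0,c)$ fix the $y_a$, and we use them to get $\mu(z_b)=1$ for all $b$. In the same way $z_b$ then has
\[
p=0,\qquad q=[b,n],\qquad M^*(\rho x)=\overline{bx}+[b,x]k
\]
for some $k,n\in\IF_4$. It follows that
\begin{align*}
U&:=\gamma_1(y_a,z_b)=a+\rho\big(\overline{ab}+[k,a]b\big),\\
V&:=\gamma_2(y_a,z_b)=b+[b,n]a+\overline{a\,\rho b}.
\end{align*}

If $V=0$ and $U\in\{0,a\}$, then $T_{y_a}$ meets $z_b+\spn{s,t}$, contrary to $(*)$. Likewise we cannot have $U=0$ and $V\in\{0,b\}$.

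Suppose $\rho a=a$ with $a\ne0$. Taking $b=a$ forces $[k,a]=[a,n]=1$. This excludes $\rho=1$. If $\rho$ has order $2$, we may assume it is conjugation. Then $k,n\notin\IF_2$, and $(a,b)=(1,n)$ gives $U=V=0$, a contradiction.

So we may assume that $\rho$ is multiplication by $\zeta$. Now $U$ or $V$ can vanish only for $a=\zeta^2b$, where $U=[k,a]\zeta b$ and $V=[b,n]a$. Hence $n\ne0$ and $k\notin\{0,\zeta^2n\}$. After scaling, $n=1$ and $k\in\{1,\zeta\}$.

The only points of $A\cup B$ with tangent line in $H$ are $y=y_3$ and $z=z_{\zeta k}$. The pair $\big(\spn{\xi(y),\eta(z)},\spn{\xi(z),\eta(y)}\big)$ equals $(0,1)$ for $k=1$ and $(1,0)$ for $k=\zeta$. So exactly one ordering of $s,t$ gives $k=1$, and this ordering is reversed when $A$ and $B$ are exchanged. The other labels are fixed by $\pi_A(y_3)=\pi_A(z_1)$ and $\pi_B(z_2)=\pi_B(y_1)$.
\end{proof}

In these coordinates $W=H+\spn{w_0}$ for a unique vector
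\[
w_0=(0,0,p_0,q_0;\ \alpha_0,\beta_0;\ 0,0;\ e_1,e_2).
\]

\begin{lemma}\label{four}
Up to isomorphism there are at most four pairs consisting of an optimal curve without $g^1_4$ and an unordered skew pair of pentads on it.
\end{lemma}

\begin{proof}
Put $y_0=z_0=0$, and say that the vectors in $w_0+y_a+z_b+\spn{s,t}$ have \emph{position} $ab$. Their image under $\pi_A$ is determined by $b$, and their image under $\pi_B$ by $a$. We have
\[
\gamma_2(y_a,\cdot)=\xi_2+qa+\overline{a\eta_1},\qquad
\gamma_1(z_b,\cdot)=\xi_1+\zeta b(p+\eta_2)+\zeta\Tr(b)\bar\eta_2 .
\]
Smoothness at $y_3$ and $z_2$ requires the corresponding forms to map $W$ onto $\IF_4$. This leaves four values of $(q_0,e_1)$ and four of $(p_0,e_2)$. The same forms, with the descriptions of $T_s$ and $T_t$, give the images of the other points:
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
i&(q_0,e_1)&b\text{ for }\pi_A(s,t,y_1,y_2)&j&(p_0,e_2)&a\text{ for }\pi_B(s,t,z_1,z_3)\\
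\hline
1&(0,2)&1,0,3,3&1&(0,1)&1,0,3,3\\
2&(0,3)&2,0,1,2&2&(0,3)&3,0,2,0\\
3&(1,0)&0,0,2,3&3&(1,0)&0,0,3,2\\
4&(1,1)&3,0,0,2&4&(1,2)&2,0,2,1\\
\hline
\end{array}
\]
Looking at which two images coincide, we see that exchanging $A$ and $B$ exchanges $i$ and $j$. So assume $i\le j$. The case $i=j=3$ is excluded, since then $w_0\in T_s\cap T_t$.

Exactly two rational points of $X$ lie outside $H$. By $(*)$ their positions differ in both coordinates. By Lemma \ref{pentads}$b)$ they avoid the repeated values of $a$ and $b$ above. They also satisfy $\xi\ne0$, $\eta\ne0$ and
\[
\gamma_5=[a,e_1+\zeta^2b]+[b,e_2]=0 .
\]
For $(i,j)=(2,4)$ this leaves only the positions $30$ and $33$, which is impossible.

For the other cases Table \ref{tab:pos} lists the allowed positions. At position $ab$ we have $\xi=(a,b)$, $\eta=(e_1+\zeta b,e_2+a)$, $p=p_0$, $q=q_0+\Tr b$, $\alpha=\alpha_0+\zeta b$ and $\beta=\beta_0+\bar a+\zeta\Tr b$. The equations $\gamma_1=\dots=\gamma_4=0$ are linear in the remaining unknowns. They give four values of $\alpha_0\beta_0$ for which $\Sigma$ has a point $c_{ab}$ in that position.

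\begin{table}[ht]
\centering\small
\begin{tabular}{|c|lll|}
\hline
$i,j$&\multicolumn{3}{l|}{position $\mathbf{ab}$: values of $\alpha_0\beta_0$}\\
\hline
1,1&\textbf{20}: 03 10 21 32&\textbf{01}: 02 13 20 31&\textbf{12}: 01 10 22 33\\
&\textbf{22}: 00 13 23 30&&\\
1,2&\textbf{20}: 03 10 21 32&\textbf{21}: 01 10 23 32&\textbf{12}: 10 12 20 22\\
&\textbf{22}: 00 02 11 13&&\\
1,3&\textbf{20}: 03 10 21 32&\textbf{11}: 03 12 21 30&\textbf{32}: 10 12 31 33\\
1,4&\textbf{31}: 00 11 22 33&\textbf{02}: 02 11 23 30&\textbf{32}: 01 10 20 31\\
2,2&\textbf{30}: 02 10 23 31&\textbf{13}: 02 11 21 32&\\
2,3&\textbf{30}: 02 10 23 31&\textbf{11}: 02 03 12 13&\textbf{21}: 00 10 22 32\\
&\textbf{31}: 00 10 23 33&\textbf{13}: 10 11 32 33&\\
3,4&\textbf{11}: 00 11 20 31&\textbf{02}: 01 12 20 33&\textbf{12}: 00 12 20 32\\
&\textbf{13}: 01 02 21 22&\textbf{33}: 21 22 30 33&\\
4,4&\textbf{11}: 20 23 31 32&\textbf{31}: 11 12 21 22&\textbf{02}: 03 10 22 31\\
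&\textbf{12}: 11 12 20 23&\textbf{32}: 01 02 20 23&\textbf{13}: 01 13 22 30\\
\hline
\end{tabular}
\caption{Rational points outside $H$.}\label{tab:pos}
\end{table}

Seventeen triples $(i,j;\alpha_0\beta_0)$ occur at exactly two positions, with these positions differing in both coordinates. Substitution shows that nine of them violate $(*)$:
\[
\begin{array}{ll@{\qquad}ll}
(1,3;21),\ (1,3;10):&c_{20}\in T_{z_3},&(1,3;12):&c_{32}\in T_{z_1},\\
(1,4;11):&c_{02}+z_1\in T_{y_2},&(2,2;02):&c_{30}+z_1\in T_{y_1},\\
(2,3;32):&c_{21}\in T_{z_3},&(2,3;33):&c_{13}+y_2\in T_{z_1},\\
(4,4;11),\ (4,4;12):&c_{31}+z_3\in T_{y_2}.
\end{array}
\]
In $(3,4;01)$ the point $c_{02}$ is singular, as its tangent space contains $t+y_1+z_2$ and $s+t+y_2+z_1$.

In $(1,3;03)$ and $(4,4;31)$, let $D$ be the divisor formed by $t,y_2,z_2,c_{11}$. In $(4,4;01)$, let it be formed by $s,y_3,z_3,c_{32}$. In these three cases the tangent lines at the points of $D$ lie in the span of $D$ and $y_1+z_1$. Then $K-2D$ would be a $g^1_4$.

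Only $(1,1;13)$, $(1,1;10)$, $(2,3;02)$ and $(3,4;33)$ remain.
\end{proof}

\begin{lemma}\label{exist}
The linear sections $Y_1$ and $Y_2$ given by $(1,1;13)$ and $(1,1;10)$ are non-isomorphic optimal curves without $g^1_4$.
\end{lemma}

\begin{proof}
The only rational points of $\Sigma$ in $H$ are those of $A\cup B$. The only positions with $\gamma_5=0$ that are missing from Table \ref{tab:pos} are $00$ and $11$, and $\gamma_1$ and $\gamma_3$ exclude them. So each section $Y$ has exactly two more rational points:
\[
\begin{array}{lll}
Y_1:&c=(0,0,0,0;\zeta^2,\zeta^2;0,1;0,1),&c'=c+y_2+z_1+z_2,\\
Y_2:&c=(0,1,0,0;1,\zeta^2;\zeta,0;\zeta,\zeta^2),&c'=c+y_1+y_2+z_2.
\end{array}
\]
At each of the ten points $P$, the map $\gamma(P,\cdot)$ has rank $5$ on $W$. Its kernel is $\spn{P,FP}$, where $F$ is the following linear map, written in the basis $s,t,y_1,y_2,z_1,z_2,c$.
\[
\small
\begin{array}{|c|ccccccc|}
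\hline
&Fs&Ft&Fy_1&Fy_2&Fz_1&Fz_2&Fc\\
\hline
Y_1&1110001&1100101&0100011&1100011&0111001&0110100&0011010\\
Y_2&0011101&1101001&0000111&0100111&1110011&0110100&1111110\\
\hline
\end{array}
\]

\emph{$Y$ is a reduced curve.} Let $H'$ be the hyperplane on which the coefficients of $s$ and $t$ in this basis agree. It contains the eight rational points other than $s,t$, and it is tangent to $Y$ at four of them. At such a point $P$, the branch of $Y$ is $P+uFP+u^2o+\cdots$, where $\gamma(P,o)=\gamma(FP)$. Solutions are
\[
\begin{array}{lll}
Y_1:&P=c,\,c',\,y_2,\,z_3,&o=s+z_2,\ \ t+y_2+z_2,\ \ s+z_1,\ \ t+y_1,\\
Y_2:&P=c,\,c',\,y_1,\,z_1,&o=s+y_3,\ \ s+y_2,\ \ s+y_2+z_1,\ \ s+y_1+z_2.
\end{array}
\]
None of these vectors $o$ lies in $H'$. So the eight points are isolated in $\Sigma\cap\IP(H')$, with total multiplicity $12=\deg\Sigma$. By the refined B\'ezout theorem \cite[\S12.3]{fulton} they are the whole intersection.

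Since $\Sigma$ is arithmetically Gorenstein, $Y$ is a canonically embedded curve of arithmetic genus $7$. Every geometric component meets $H'$, so it contains a smooth rational point. Hence $Y$ is reduced and its components are defined over $\IF_2$.

\smallskip
\emph{$Y$ is irreducible.} Under the identification $W=H^1(Y,\mathcal O_Y)$, a rational point $P$ is the class of the principal part $1/u$ at $P$. Frobenius sends it to the class of $1/u^2$, which is $FP$ or $FP+P$. By linearity the choice is constant on each pentad, so Frobenius is $F$ or $F+1$. The span of a component consists of the classes of principal parts supported on it. It is therefore $F$-stable.

For $Y_1$, the vector $y_1$ is cyclic and $F$ has characteristic polynomial $x(x^3+x+1)^2$. The stable subspaces of dimension at most $4$ lie in $\spn{c,\,s+t,\,y_1+z_1,\,y_1+y_2+z_2}$. The only rational points of $Y_1$ in this space are $c,c'$.

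For $Y_2$, the vector $c$ is cyclic and the polynomial is $x^6(x+1)$. The stable subspaces of dimension at most $4$ lie in $F^2W$, which contains no rational point of $Y_2$.

In both cases some component $C$ spans $\IP(W)$. Any other component has geometric genus $0$, since a regular differential on it would give a hyperplane containing $C$. So it has three rational points, and by the above it has degree at least $4$. As $\deg C\ge6$, there is at most one such component. If there were one, $C$ would have seven rational points, hence genus at least $3$, and degree at most $8$ in $\IP^6$. This contradicts Castelnuovo's bound.

\smallskip
So $Y_1$ and $Y_2$ are optimal by Lemma \ref{smooth}. They are not isomorphic, because Frobenius has different characteristic polynomials on them.

By Sections \ref{sec:g26} and \ref{sec:g14}, an optimal curve with a $g^1_4$ has a rational one. One fibre of it consists of four linearly dependent rational points. On $Y_1$ and $Y_2$ the relations have weights $5,5,5,5,6,6,8$. So neither curve has a $g^1_4$.
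\end{proof}

\begin{proof}[Proof of Proposition \ref{penta}]
Each of $Y_1,Y_2$ has four pentads, which form a $4$-cycle under adjacency. The two pentads containing $c,c'$ span $H'$, so they are not skew. The opposite pair $\{A,B\}$ is skew, and so are the two remaining pairs by Lemma \ref{normal}. An automorphism preserves the only non-skew pair, and hence preserves $\{A,B\}$.

Thus each of the two curves carries at least two inequivalent skew pairs. Together they exhaust the four possibilities of Lemma \ref{four}. Every optimal curve without $g^1_4$ carries a skew pair, so there is no other such curve.
\end{proof}

\section{Optimal curves of genus $8$ to $11$}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{higher} for $g=8,9$]
Let $C$ be the optimal genus $2$ curve. By \cite[Theorem 2.4]{rigato} it is ordinary and has places $Q_3,Q_6$ of degree $3$ and $6$.

Let $S\subset C(\IF_2)$ be non-empty, and let $D$ be an effective divisor of degree $\#S$ disjoint from $S$. The group $(\mathcal O/2D)^*$ has $2$-rank $\#S$, while the $S$-units have rank $\#S-1$. By class field theory there is a double cover in which $S$ splits, of conductor $2D'\le2D$. Its genus is $3+\deg D'$.

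First take $S=C(\IF_2)$ and $D=2Q_3$ or $Q_6$. The cover has $12$ points, so its genus is $9$ and $D'=D$.

Next take $S=C(\IF_2)\setminus\{P\}$ and $D=5P$ or $2P+Q_3$. If $P$ were unramified, the cover would have genus at most $6$. It would have either $12$ points, or $10$ points and a place of degree $2$, contrary to \cite[Theorem 2.4]{rigato}. So the cover has $11$ points, its genus is $8$, and $D'=D$.

By the Deuring--Shafarevich formula, the $2$-rank of the cover is $3$ plus the number of geometric branch points. This gives $2$-ranks $6$ and $9$ in genus $9$, and $4$ and $7$ in genus $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher} for $g=10,11$]
Put $U=x^2+x$ and $V=y^2+y$, and let $C\subset\IP^1\times\IP^1$ be the curve $U+V=xyUV$. Its fibre over $x=\theta$ is irreducible. Its set $S$ of rational points consists of the eight points other than $(\infty,\infty)$, and all are smooth. So $C$ is the optimal genus $4$ curve.

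The $S$-class number is odd, since no genus $7$ curve has $16$ points. Consequently a quadratic character of $\prod_{P\in S}\IF_2(C)_P^*$ that kills the $S$-units defines a double cover unramified outside $S$.

The functions
\[
x,\quad x+1,\quad x+y,\quad x+y+1,\quad xy+y+1,\quad xy+x+1,\quad xy+x+y
\]
are $S$-units. Call them $f_1,\dots,f_7$. The curve $C$ has four places of degree $5$ by \cite[Theorem 2.4]{rigato}. Outside $S$, their sum is the divisor of
\[
N=(y+U)(x+V)(x+y+yU)(x+y+xV).
\]
Indeed, the first and third factors vanish at two distinct places over $x^5+x^2+1$, and exchanging $x$ and $y$ gives the other two.

Put $r=x+1$. The local expansions are
\[
\begin{array}{ll}
(0,0):\ y=x+x^4+O(x^6),&(0,1):\ y=1+x+x^3+x^4+O(x^8),\\
(1,1):\ y=x+r^2+r^3+O(r^4),&(0,\infty):\ 1/y=x^2+x^3+O(x^4),\\
\multicolumn{2}{l}{(1,\infty):\ 1/y=r+r^3+r^4+r^6+r^8+O(r^9),}
\end{array}
\]
and the one at $(1,0)$ follows by symmetry. They give the following values of the local characters $\chi_k(f)=\mathrm{Res}_P(h\,df/f)$.
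\[
\begin{array}{|c|c|c|c|c|}
\hline
k&P&h&f_1,\dots,f_7&N\\
\hline
1&(0,0)&1+x^{-1}&1100110&0\\
2&(0,1)&x^{-1}&0101101&0\\
3&(1,0)&y^{-1}&1001011&0\\
4&(0,\infty)&1+x^{-1}&1111010&1\\
5&(1,\infty)&r^{-1}&1010111&0\\
6&(0,1)&x^{-3}&0111001&0\\
7&(1,0)&y^{-3}&0111001&0\\
8&(1,\infty)&r^{-1}+r^{-3}+r^{-5}&1010110&0\\
9&(1,1)&r^{-1}&1010110&1\\
\hline
\end{array}
\]
The only non-empty product of distinct $f_i$ with all valuations even is $f_3f_7$, and $\chi_9(f_3f_7)=1$. So the $f_i$ form a basis of the $S$-units modulo squares.

The characters $\chi_1+\chi_2+\chi_3$ and $\chi_2+\chi_4+\chi_5$ therefore define double covers. Each has conductor of degree $6$, with three ramified and five split points. So each has genus $10$ and $13$ rational points.

Likewise $\chi_6+\chi_7$ and $\chi_8+\chi_9$ define covers with conductor of degree $8$, with two ramified and six split points. These have genus $11$ and $14$ rational points.

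By reciprocity, the value of a character on $N$ is the parity of the number of inert places of degree $5$. In each genus, the number of degree $5$ places is thus $0$ modulo $4$ on the first cover and $2$ modulo $4$ on the second. So the two covers are not isomorphic.
\end{proof}

\begin{thebibliography}{9}
\bibitem{dragutinovic} D.~Dragutinovi\'c, \emph{Computing binary curves of genus five}, J. Pure Appl. Algebra 228 (2024).
\bibitem{fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{geer} G.~van der Geer, \emph{Hunting for curves with many points}, arXiv:0902.3882.
\bibitem{hkl} Y.~Huang, K.~S.~Kedlaya, J.~B.~Lau, \emph{A census of genus $6$ curves over $\IF_2$}, arXiv:2402.00716.
\bibitem{kedlaya} K.~S.~Kedlaya, \emph{The relative class number one problem for function fields, III}, arXiv:2208.11277.
\bibitem{mukai} S.~Mukai, \emph{Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995), 1627--1644.
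\bibitem{rigato} A.~Rigato, \emph{Uniqueness of low genus optimal curves over $\IF_2$}, arXiv:1005.4591.
\bibitem{serre} J-P.~Serre, \emph{Rational points on curves over finite fields}, Documents Math\'ematiques 18, Soc. Math. France, 2020.
\bibitem{xarles} X.~Xarles, \emph{A census of all genus $4$ curves over the field with $2$ elements}, arXiv:2007.07822.
\end{thebibliography}

\end{document}
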